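# A short proof of the classification of biharmonic Lagrangian surfaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Luo and Oniciuc proved that a proper biharmonic Lagrangian surface of constant Gaussian curvature in a complex space form is an open part of one of two flat tori in $\mathbb CP^2$. Their proof is a long elimination that ends in a polynomial of degree 20. We give a short, self-contained proof that can be checked by hand. The normal part of the biharmonic equation prescribes the gradient of $\operatorname{div}(JH)$. The symmetry of the Hessian of this function forces $\nabla(JH)$ to commute with the shape operator $A_H$, and it follows in a few lines that $H$ is parallel.

## 1. Introduction

Let $\widetilde M^2(4\epsilon)$ be the complex space form $\mathbb CH^2(-4)$, $\mathbb C^2$ or $\mathbb CP^2(4)$, according as $\epsilon=-1$, $0$ or $1$. Any other complex space form of complex dimension two is, after scaling, locally one of these, and our arguments then apply locally. Surfaces are smooth, connected and immersed. They need not be complete.

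A surface with mean curvature vector $H$ is *biharmonic* [6] if
$$
\operatorname{tr}\widetilde\nabla^2H+\sum_i\widetilde R(H,e_i)e_i=0,
$$
where $\widetilde\nabla$ and $\widetilde R$ are the ambient connection and curvature, and $e_1,e_2$ is an orthonormal tangent frame. It is *proper* biharmonic if also $H\not\equiv0$. Let $\pi\colon\mathbb S^5(1)\to\mathbb CP^2(4)$ be the Hopf fibration.

**Theorem 1** (Fu–Luo–Oniciuc [5]). *Let $M$ be a proper biharmonic Lagrangian surface in $\widetilde M^2(4\epsilon)$ with constant Gaussian curvature $K$. Then $K=0$ and $\epsilon=1$. Up to a holomorphic isometry, $M$ is an open part of one of the two tori*
$$
T_\pm=\pi\left(\mathbb S^1\Big(\sqrt{\tfrac{9\pm\sqrt{41}}{20}}\Big)\times\mathbb S^1\Big(\sqrt{\tfrac{11\mp\sqrt{41}}{40}}\Big)\times\mathbb S^1\Big(\sqrt{\tfrac{11\mp\sqrt{41}}{40}}\Big)\right).
$$

### Previous work

Sasahara [9] found these tori and proved that they are the only proper biharmonic Lagrangian surfaces with $|H|$ constant. Maeta and Urakawa [7] treated the case where $H/|H|$ is parallel, and Sasahara [10] recently settled the $H$-umbilical case.

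The only proof of Theorem 1 known to us is that of [5]. After excluding several degenerate cases, it eliminates derivatives from five second-order equations. It then computes a resultant and obtains a polynomial equation of degree 20 for $|H|$. The coefficients that arise fill thirteen appendices. The conclusion is that $|H|$ is constant, so that Sasahara's classification applies.

### What is new

We replace this elimination by one observation. If $K$ is constant, the normal part of the biharmonic equation implies
$$
[A_H,\nabla(JH)]=0 .
$$
This relation is of first order and is linear in $\nabla(JH)$. One subtraction from the tangential equation then excludes the case that occupies almost all of the proof in [5].

For a Lagrangian surface in $\widetilde M^2(4\epsilon)$, the standard formula for $\widetilde R$ gives $\sum_i\widetilde R(H,e_i)e_i=5\epsilon H$ (see [4]). The biharmonic equation is therefore the case $\lambda=5\epsilon$ of
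$$
\operatorname{tr}\widetilde\nabla^2H+\lambda H=0. \tag{1}
$$
The value of $\lambda$ plays no role in the main step, so we obtain a more general statement at no extra cost.

**Proposition 2.** *If a Lagrangian surface of constant Gaussian curvature in $\widetilde M^2(4\epsilon)$ satisfies (1) for some real constant $\lambda$, then the tangent vector field $JH$ is parallel. Equivalently, $H$ is parallel in the normal bundle.*

We use no result of [5], [7], [9] or [10]. We need only the Gauss and Codazzi equations, the Ricci identity and, to identify the tori, the horizontal lift to $\mathbb S^5$. The adapted frame is the usual one, and we keep the letters $a,b,c$ of [5]. The cubic in Step 3 below also occurs in a degenerate case there [5, Lemma 3.1, Case B]. The integration in Section 4 is standard, as in [9] and [5].

## 2. The equations

Let $M$ be a Lagrangian surface in $\widetilde M^2(4\epsilon)$, with Levi-Civita connection $\nabla$. Write its second fundamental form as $h(X,Y)=JC_XY$, with $C_XY$ tangent. Since $J$ is parallel,
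$$
\widetilde\nabla_XY=\nabla_XY+JC_XY,\qquad \widetilde\nabla_X(JY)=J\nabla_XY-C_XY. \tag{2}
$$
The cubic form $C(X,Y,Z)=\langle C_XY,Z\rangle$ is totally symmetric, and the Codazzi equation says that $\nabla C$ is totally symmetric too [1, 2]. Put
$$
C_i=C_{e_i},\qquad V=\sum_iC_ie_i=-2JH,\qquad SX=\nabla_XV .
$$
Tracing the Codazzi equation gives
$$
\langle SX,Y\rangle=\sum_i(\nabla_XC)(e_i,e_i,Y)=\sum_i(\nabla_{e_i}C)(e_i,X,Y). \tag{3}
$$
In particular, $S$ is symmetric. This is the classical fact that the Maslov form is closed [3]. The traced Gauss equation is
$$
(K-\epsilon)\,\mathrm{Id}=C_V-\sum_iC_i^2. \tag{4}
$$

**Lemma 3.** *Equation (1) is equivalent to the pair of equations*
$$
2\sum_iC_iSe_i+SV=0, \tag{T}
$$
$$
\operatorname{grad}\operatorname{div}V=C_VV-(2K+\lambda-\epsilon)V. \tag{N}
$$

*Proof.* Since $J$ is parallel, (1) is equivalent to $\operatorname{tr}\widetilde\nabla^2V+\lambda V=0$. Applying (2) twice and using (3), we get
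$$
\operatorname{tr}\widetilde\nabla^2V=\operatorname{tr}\nabla^2V-\sum_iC_i^2V+J\Big(2\sum_iC_iSe_i+SV\Big).
$$
The symmetry of $S$ and the Ricci identity give, in index notation,
$$
\sum_i\nabla_i\nabla_iV_k=\sum_i\nabla_i\nabla_kV_i=\nabla_k\operatorname{div}V+KV_k .
$$
That is, $\operatorname{tr}\nabla^2V=\operatorname{grad}\operatorname{div}V+KV$. By (4), $\sum_iC_i^2V=C_VV-(K-\epsilon)V$. Substitute these two identities and separate the components in $J(TM)$ and $TM$. $\square$

Where $V\neq0$, choose a local orthonormal frame with $V=ae_1$ and $a>0$. Since $\operatorname{tr}C_i=\langle V,e_i\rangle$, we can write
$$
C_1=\begin{pmatrix}a-c&b\\ b&c\end{pmatrix},\qquad
C_2=\begin{pmatrix}b&c\\ c&-b\end{pmatrix},\qquad
S=\begin{pmatrix}p&q\\ q&r\end{pmatrix}. \tag{5}
$$
In this frame, (4) reads
$$
K-\epsilon=ac-2b^2-2c^2. \tag{6}
$$

## 3. Proof of Proposition 2

We must show that $S\equiv0$.

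**Step 1: $C_VS$ is symmetric.** Since $K$ is constant, differentiating (N) gives
$$
\operatorname{Hess}(\operatorname{div}V)(X,Y)=(\nabla_XC)(V,V,Y)+2\langle C_VSX,Y\rangle-(2K+\lambda-\epsilon)\langle SX,Y\rangle. \tag{7}
$$
The Hessian, the term with $\nabla C$ and the last term are all symmetric in $X$ and $Y$. Hence $C_VS$ is symmetric. As $C_V=2A_H$, this is the commutation relation announced in the introduction.

**Step 2: linear algebra.** Suppose that $S\not\equiv0$. Because $S=\nabla V$, the field $V$ cannot vanish identically on the open set $\{S\ne0\}$. So there is a nonempty connected open set $U$ on which $S$ and $V$ are nowhere zero and the frame (5) is defined. We work on $U$.

The $e_k$-component of (T) is $2\operatorname{tr}(C_kS)+a\langle Se_1,e_k\rangle=0$. For $k=1,2$ this gives
$$
3ap-2c(p-r)+4bq=0, \tag{8}
$$
$$
2b(p-r)+(a+4c)q=0. \tag{9}
$$
By Step 1, the off-diagonal entries $bp+cq$ and $(a-c)q+br$ of $C_1S$ are equal:
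$$
b(p-r)-(a-2c)q=0. \tag{10}
$$
Subtracting twice (10) from (9) gives $3aq=0$. Thus $q=0$ and $b(p-r)=0$. If $p=r$ at some point, then (8) gives $p=0$, so $S=0$ at that point, contrary to the choice of $U$. Therefore
$$
b=q=0\quad\text{on }U.
$$

**Step 3: the diagonal case.** The equations $\nabla_{e_1}(ae_1)=pe_1$ and $\nabla_{e_2}(ae_1)=re_2$ give
$$
e_1(a)=p,\qquad \nabla_{e_1}e_1=\nabla_{e_1}e_2=0,\qquad \nabla_{e_2}e_1=\frac ra\,e_2,\qquad \nabla_{e_2}e_2=-\frac ra\,e_1 .
$$
Put $t=c/a$. The Codazzi equation $(\nabla_{e_1}C)(e_1,e_2,e_2)=(\nabla_{e_2}C)(e_1,e_1,e_2)$ becomes
$$
e_1(c)=\frac ra\big((a-c)-2c\big)=(1-3t)r .
$$
Differentiating (6) along $e_1$ gives $cp+(a-4c)e_1(c)=0$. Together with (8), we obtain
$$
(3-2t)\,p+2t\,r=0,\qquad t\,p+(1-3t)(1-4t)\,r=0. \tag{11}
$$
Since $(p,r)\ne(0,0)$, the determinant
$$
D(t)=(3-2t)(1-3t)(1-4t)-2t^2
$$
vanishes on $U$. The continuous function $t$ thus takes its values among the roots of a cubic, so it is constant. Moreover $t\notin\{0,\frac12\}$, because $D(0)=3$ and $D(\frac12)=\frac12$.

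Now (6) reads $K-\epsilon=t(1-2t)a^2$, so $a$ is constant. Hence $p=e_1(a)=0$, and the first equation of (11) gives $r=0$. Thus $S=0$ on $U$, a contradiction. $\square$

## 4. Proof of Theorem 1

We may pass to the universal cover of $M$, since this does not change the image of the immersion.

**The constants.** By Proposition 2, $V$ is parallel. It is nonzero because $M$ is not minimal. So $a$ is a positive constant, the frame $e_1,e_2$ is globally defined and parallel, and $K=0$.

With $\lambda=5\epsilon$, equation (N) becomes $C_VV=4\epsilon V$. This and (6) give
$$
b=0,\qquad a(a-c)=4\epsilon,\qquad 2c^2-ac=\epsilon. \tag{12}
$$
Adding the last two equations yields $5\epsilon=(a-c)^2+c^2>0$, so $\epsilon=1$. Then $c$ is a nonzero constant, $a=2c-1/c$, and the middle equation of (12) becomes $2c^4-7c^2+1=0$. Therefore
$$
c^2=\frac{7\pm\sqrt{41}}4 .
$$
Define positive numbers $\kappa,\rho,\sigma$ by
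$$
\kappa^2=1+c^2,\qquad \rho^2=\frac{c^2}{1+c^2}=\frac{9\pm\sqrt{41}}{20},\qquad \sigma^2=\frac1{2(1+c^2)}=\frac{11\mp\sqrt{41}}{40}.
$$

**The immersion.** A Lagrangian immersion of a simply connected surface into $\mathbb CP^2(4)$ has a horizontal isometric lift $F\colon M\to\mathbb S^5(1)\subset\mathbb C^3$. The second fundamental form of $F$ in the sphere is the horizontal lift of $h$ [8].

Choose functions $x,y$ on $M$ with $dx,dy$ dual to $e_1,e_2$. They are Euclidean coordinates near every point. Since $F$ is horizontal and $M$ is Lagrangian, $(F,F_x,F_y)$ is a unitary frame of $\mathbb C^3$. By (5) and (12),
$$
F_{xx}=\mathrm i\Big(c-\frac1c\Big)F_x-F,\qquad F_{xy}=\mathrm icF_y,\qquad F_{yy}=\mathrm icF_x-F. \tag{13}
$$
Direct substitution shows that
$$
G=\big(\rho\,e^{-\mathrm ix/c},\ \sigma\,e^{\mathrm i(cx+\kappa y)},\ \sigma\,e^{\mathrm i(cx-\kappa y)}\big)
$$
also solves (13), and that $(G,G_x,G_y)$ is a unitary frame. After applying an element of $U(3)$ to $F$, we may assume that the two frames agree at one point. By (13), they satisfy the same linear ordinary differential equation along every curve. Hence $F=G$ on $M$.

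So $\pi\circ F$ immerses $M$ into the two-dimensional torus $\pi\big(\mathbb S^1(\rho)\times\mathbb S^1(\sigma)\times\mathbb S^1(\sigma)\big)=T_\pm$, and its image is an open part of that torus. $\square$

## 5. A remark on nonconstant curvature

Step 1 gives information even when $K$ is not constant. The right side of (7) then has the extra term $-2X(K)\langle V,Y\rangle$, and (10) becomes
$$
b(p-r)-(a-2c)q+e_2(K)=0 .
$$
With (9) and $q=e_2(a)$, this gives $e_2(K)=\frac32a\,e_2(a)$. Since $a=2|H|$, we conclude that on every biharmonic Lagrangian surface in $\widetilde M^2(4\epsilon)$, wherever $H\neq0$, the function $K-3|H|^2$ is constant along the curves orthogonal to $JH$.
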